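\documentclass[a4paper,12pt]{elsart}
\usepackage{amsmath,cite}
\newcommand{\hf}{\tfrac12}
\newcommand{\thf}{\tfrac32}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\begin{document}

\begin{frontmatter}
\title{Sharp spin limits from lepton charge asymmetry,
for arbitrary spins and couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lepton charge asymmetry in squark cascades is a standard test of
supersymmetry (SUSY), but it has been compared with only a short list of
alternatives. Here the four new particles may have any spins and any
Lorentz-invariant couplings. The ambiguity between the near and far leptons
is removed exactly, by a formula which involves only the masses.
The recovered distribution gives an upper limit on the spin of the second
neutralino candidate in terms of the spin of any other particle in the chain.
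For the fully chiral SUSY signal this limit is the best possible at every spin.
The largest SUSY-like asymmetry is found exactly for all 72 assignments with
spins up to 2. Of these, 35 cannot give more than half of the full signal,
while the other 37 can reproduce it exactly.
If the invisible particle has spin at most $1/2$ and the lepton couplings are
chiral, a SUSY-shaped signal above one third of full strength shows that
both neutralino candidates have spin $1/2$.
All results are analytic and at parton level.
\end{abstract}
\begin{keyword}
Supersymmetry, Spin, Cascade decays, LHC
\end{keyword}
\end{frontmatter}

\section{Spin correlations for arbitrary spins}
\label{sec:corr}

Barr~\cite{Barr}, building on work by Richardson~\cite{Richardson}, showed
that the chain
\begin{equation}
D\to q\,C,\qquad C\to l^{\rm near}B,\qquad B\to l^{\rm far}A
\label{eq:chain}
\end{equation}
with $(D,C,B,A)=(\tilde q_L,\tilde\chi^0_2,\tilde l_R,\tilde\chi^0_1)$ gives
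different jet--lepton mass distributions for the two lepton charges.
Let $\theta$ be the angle between the quark and the near lepton in the $C$
rest frame. For a quark and a positive near lepton, the SUSY density relative
to phase space is
\begin{equation}
W=1+\kappa\cos\theta ,\qquad |\kappa|\le1 .
\label{eq:susy}
\end{equation}
The chiral couplings of \cite{Barr} give $\kappa=-1$, and the charge asymmetry
distinguishes this from pure phase space.

The comparison was later extended to universal extra
dimensions~\cite{SW,DKM}, and then to six assignments with spins at most 1.
These six were studied using the full three-dimensional
distribution~\cite{ALSW}, and with dimension-four couplings of general
chirality, which revealed two degenerate pairs of non-SUSY
assignments~\cite{BKMP}. In these analyses the two leptons are not identified,
and the ambiguity is folded into the prediction of each hypothesis.
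For general spin $s$, an intermediate particle gives a polynomial of degree at
most $2s$ in the squared mass of the adjacent visible pair~\cite{WY}, even when
higher-dimension operators are present~\cite{EPS}. That rule limits the spin
only from below.

In this Letter I allow any spins $s_D,s_C,s_B,s_A$ and any couplings.
I say that a chain \emph{imitates SUSY with strength $\kappa$} if its
density, as a function of all three invariant masses, is (\ref{eq:susy}).
Section~\ref{sec:limit} shows that this requires
\begin{equation}
\kappa^2\,s_C(s_C+1)\le 3k^2,\qquad
k=\min\left(s_D+\hf,\ s_B+\hf,\ s_A+1\right).
\label{eq:main}
\end{equation}
If the lepton couplings are chiral, meaning that each lepton vertex emits only
one helicity, then $s_A+1$ is replaced by $s_A$ in $k$.
Section~\ref{sec:imit} shows that (\ref{eq:main}) is sharp at $|\kappa|=1$,
and section~\ref{sec:table} solves all cases up to spin 2.
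These sections treat the quark charge and the identity of the leptons as known.
Sections~\ref{sec:prod} and \ref{sec:obs} remove both assumptions.
In particular, the near-lepton distribution can be recovered exactly from the
data without any spin hypothesis.

The setting is that of \cite{ALSW,BKMP}. The new particles are on shell, with
known masses $m_D>m_C>m_B>m_A>0$. The quark and leptons are massless, and $C$
is its own antiparticle. Conjugate decays have mirror-image helicity
amplitudes, possibly complex conjugated. This last property holds if CP is
conserved, and also at lowest order for any hermitian interaction.

Write $j=s_C$ and $J=j(j+1)$. The invariant masses do not depend on the
orientation of the decay, so $D$ may be treated as unpolarised. In the helicity
formalism~\cite{JW} the three vertices are then described as follows.
\begin{itemize}
\item With probability $p_m$, $C$ has spin component $m$ along the quark
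direction $\bn$ in its rest frame. Different $m$ do not interfere.
\item Take the $z$ axis along the near lepton. With amplitude $H_{h\lambda}$,
where $\sum|H_{h\lambda}|^2=1$, this lepton has helicity $h=\pm\hf$ and $B$ has
spin component $\lambda$. The component of $C$ is then $\nu=\lambda+h$.
\item The far lepton has direction $(\theta_B,\phi)$ in the $B$ rest frame,
with $\phi$ measured from the quark. A fraction $\rho_\mu$ of the $B$ decay rate
has spin component $\mu$ along this direction. Here $\mu=h'+\lambda_A$ is the
sum of the components of the far lepton and of $A$.
\end{itemize}
Besides $|m|,|\nu|\le j$ and $|\lambda|,|\mu|\le s_B$, angular momentum
conservation requires
\begin{equation}
|m|\le s_D+\hf,\quad |\nu|\le s_B+\hf,\quad
|\lambda|\le j+\hf,\quad |\mu|\le s_A+\hf .
\label{eq:support}
\end{equation}
There is no further restriction on the amplitudes. Two particles with unequal
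masses and spins $s_1,s_2$ have $2\min(s_1,s_2)+1$ independent local couplings
to a massless fermion of given helicity~\cite{AHH}. This equals the number of
allowed helicity amplitudes, so every choice comes from some effective
interaction.

The density is
\begin{equation}
W=(2j+1)(2s_B+1)\sum_{m,h,\mu}p_m\rho_\mu
\Big|\sum_\lambda d^{\,j}_{\lambda+h,m}(\theta)\,H_{h\lambda}\,
e^{i\lambda\phi}\,d^{\,s_B}_{\lambda\mu}(\theta_B)\Big|^2 .
\label{eq:W}
\end{equation}
The invariant masses determine $\theta$, $\theta_B$ and $\cos\phi$, so an
average over the sign of $\phi$ is understood. The rescaled dilepton mass
squared is
\begin{equation}
v\equiv m_{ll}^2/(m_{ll}^2)_{\max}=\sin^2(\theta_B/2).
\end{equation}

For spin $s$, let $t_0,\dots,t_{2s}$ be the polynomials of degree $0,\dots,2s$
which are orthonormal for the uniform probability on $\{-s,\dots,s\}$.
They obey $t_L(-m)=(-1)^Lt_L(m)$, and
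$t_L(m)=\sqrt{2L+1}\,\av{s\,m\,L\,0|s\,m}$.
The Clebsch--Gordan series~\cite{VMK} reads
\begin{equation}
(2s+1)\,d^{\,s}_{\nu m}(\theta)^2=\sum_{L=0}^{2s}t_L(m)\,t_L(\nu)\,P_L(\cos\theta).
\end{equation}
The average of (\ref{eq:W}) over $\phi$ is therefore
\begin{equation}
\overline W=\sum_{L=0}^{2j}\sum_{K=0}^{2s_B}
\av{t_L(m)}\,\av{t_L(\nu)\,t_K(\lambda)}\,\av{t_K(\mu)}\,
P_L(\cos\theta)P_K(\cos\theta_B).
\label{eq:double}
\end{equation}
The three averages are taken with $p$, $|H|^2$ and $\rho$. Polynomials in
$m,\nu$ refer to spin $j$, and those in $\lambda,\mu$ to spin $s_B$.
At any fixed $v$ where the rate is non-zero, the normalised density in
$\theta$ is
\begin{equation}
\sum_{L=0}^{2j}\av{t_L(m)}\,\av{t_L(\nu)}_r\,P_L(\cos\theta),
\label{eq:slice}
\end{equation}
where the second average uses the probabilities
\begin{equation}
r_\nu\propto\sum_{h,\mu}|H_{h,\nu-h}|^2\,\rho_\mu\,
d^{\,s_B}_{\nu-h,\mu}(\theta_B)^2 .
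\label{eq:r}
\end{equation}

\section{Parton-level limits on the spin}
\label{sec:limit}

Equation (\ref{eq:support}) confines $p$ in terms of $s_D$, and $r$ in terms
of $s_B$. The spin of the invisible particle enters at the ends of the dilepton
spectrum. There the products of $C$ are collinear, and one can argue as in
Adair's method~\cite{Adair}.

At $v=0$ only $\lambda=\mu$ contributes to (\ref{eq:r}), and at $v=1$ only
$\lambda=-\mu$. Hence
\begin{equation}
\nu=h+h'+\lambda_A\quad(v=0),\qquad
\nu=h-h'-\lambda_A\quad(v=1).
\end{equation}
At both ends $|\nu|\le s_A+1$. For chiral couplings $h$ and $h'$ are fixed, so
they cancel at one of the two ends, and there $|\nu|\le s_A$.
Thus \emph{at one end of the spectrum at least, either $p$ or $r$ is confined
to $[-k,k]$.} If $k$ is set by $s_D$ or $s_B$, this is true at every $v$, and
also for the whole sample. Since (\ref{eq:slice}) is symmetric between $p$ and
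$r$, I take $r$ to be the confined distribution.

For any chain, define $\kappa=3\av{\cos\theta}$ and
$\beta=\av{P_2(\cos\theta)}$ at such a value of $v$. Inserting
\begin{equation}
t_1(m)=m\sqrt{3/J},\qquad t_2(m)=(3m^2-J)\sqrt{5/[J(4J-3)]}
\end{equation}
in (\ref{eq:slice}) gives, for $j\ge1$,
\begin{equation}
\kappa=\frac{3\av m\av\nu_r}{J},\qquad
\beta=\frac{(3\av{m^2}-J)(3\av{\nu^2}_r-J)}{J(4J-3)} .
\label{eq:moments}
\end{equation}
Suppose that $J>3k^2$. This implies $j\ge1$, because $j-k$ is an integer.
Then $J-3\av{\nu^2}_r\ge J-3k^2>0$, so
\[
3\av{m^2}-J\le \frac{J(4J-3)\,|\beta|}{J-3k^2}.
\]
Using $\av m^2\le\av{m^2}$ and $|\av\nu_r|\le k$, one obtains
\begin{equation}
\kappa^2\le\frac{3k^2}{J}\left[1+\frac{4J-3}{J-3k^2}\,|\beta|\right].
\label{eq:robust}
\end{equation}
This inequality involves only two moments, and does not assume the SUSY shape.

The density $W$ is continuous, so an imitation has the form (\ref{eq:susy}) at
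the ends of the spectrum too. It therefore has $\beta=0$ there, and
(\ref{eq:robust}) becomes (\ref{eq:main}). If instead $J\le3k^2$, then
(\ref{eq:main}) follows from $|\kappa|\le1$. For $j=0$ there is no dependence
on $\theta$, so $\kappa=0$.

An imitation must in fact satisfy
\begin{equation}
\av{t_L(m)}\,\av{t_L(\nu)}_r=0\qquad(2\le L\le2j).
\label{eq:vanish}
\end{equation}
In two cases I use this to strengthen the limit. The first is
\begin{equation}
|\kappa|\le\frac1{2j}\qquad\text{if }k=\hf .
\label{eq:LY}
\end{equation}
When $B$ is a scalar this is the inequality of Lee and Yang for hyperon
decay~\cite{LY}. The confinement argument above extends it to a scalar $D$, and
to a chirally coupled $A$ of spin $\hf$, whatever the spin of $B$.

To prove it, note first that $t_L(\hf)\ne0$ for $2\le L\le 2j$. Otherwise
$t_L=(m^2-\frac14)g(m)$ with $g$ of degree $L-2$. Orthogonality of $t_L$ and
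$g$ would give $\sum_m(m^2-\frac14)g(m)^2=0$. Then $g$ would vanish at $2j-1$
points, which exceeds its degree. Now if $\kappa\neq0$ then
$r_{1/2}\ne r_{-1/2}$, so
\[
\av{t_L(\nu)}_r=t_L(\hf)\,[r_{1/2}+(-1)^Lr_{-1/2}]\neq0 .
\]
By (\ref{eq:vanish}), $p_m\propto1+\gamma m$ for some $\gamma$, and positivity
requires $|\gamma|\le1/j$. Since $\kappa=\gamma\av\nu_r$, (\ref{eq:LY}) follows.

The second case is
\begin{equation}
|\kappa|\le\hf\qquad\text{if }k=1\text{ and }j=2 .
\label{eq:half}
\end{equation}
For spin 2 the polynomials take the values
\begin{equation}
t_3\propto(-1,2,0,-2,1),\qquad t_4\propto(1,-4,6,-4,1).
\label{eq:t34}
\end{equation}
If $\kappa\ne0$ then $r_1\ne r_{-1}$, and both $\av{t_2(\nu)}_r$ and
$\av{t_3(\nu)}_r$ are non-zero. Hence $5p_m=1+\gamma m+\gamma't_4(m)$, and again
$\kappa=\gamma\av\nu_r$. If $\gamma'=0$ then $|\gamma|\le\hf$, which gives
(\ref{eq:half}). If $\gamma'\ne0$ then $\av{t_4(\nu)}_r=0$, so $r_0=\frac25$
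and $|\av\nu_r|\le\frac35$. Also $4p_{\pm2}+p_{\pm1}=1\pm\frac95\gamma$ must be
non-negative, so in this case $|\kappa|\le\frac59\cdot\frac35=\frac13$.

\section{Exact imitations}
\label{sec:imit}

The limits have the following converse. \emph{Suppose that}
\begin{equation}
j>0,\qquad s_A\ge s_B-\hf,\qquad \max(s_D,s_B)\ge j-\hf ,
\label{eq:family}
\end{equation}
\emph{so that $k=\min(s_D,s_B)+\hf$. For any masses, there are imitations of
every strength $|\kappa|\le1$ if $J\le3k^2$, and of every strength
$|\kappa|\le k/j$ otherwise.}

The second condition in (\ref{eq:family}) allows $\rho$ to be uniform.
The sum over $\mu$ in (\ref{eq:W}) then removes all dependence on $\theta_B$
and $\phi$, and $W$ is given by (\ref{eq:slice}) with
$r_\nu=\sum_h|H_{h,\nu-h}|^2$. By the third condition, one of $p$ and $r$ can be
any distribution on $\{-j,\dots,j\}$, and the other can be any such
distribution confined to $[-k,k]$. By symmetry, let $p$ be the unrestricted one.

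If $J>3k^2$, take $r_k=1$ and $p_m\propto j+m$. This gives (\ref{eq:susy}) with
$\kappa=k/j$. If $j=\hf$, take $p_{1/2}=r_{1/2}=1$, which gives $\kappa=1$.

There remains the case $j\ge1$ with $J\le3k^2$. Let $a$ be the smallest member
of $\{-j,\dots,j\}$ with $a\ge\sqrt{J/3}$. It exists because $3j^2\ge J$, and it
satisfies $1\le a\le k$. Choose
\begin{equation}
r_a=1-r_{a-1}=\frac{J/3-(a-1)^2}{2a-1},\qquad
p_m\propto(m+a)(m+a-1).
\label{eq:construct}
\end{equation}
These are probabilities, since $(a-1)^2<J/3\le a^2$ and $m+a$ is an integer.
The $L=2$ term of (\ref{eq:slice}) vanishes because $3\av{\nu^2}_r=J$.
The terms with $L\ge3$ vanish because $p_m$ is quadratic in $m$.
So $W$ has the form (\ref{eq:susy}). At $\theta=\pi$ only $m=-\nu$ contributes
to the density, and $p_{-a}=p_{1-a}=0$. Thus $W$ vanishes there, and $\kappa=1$.

In each case, mixing $p_m$ with $p_{-m}$ multiplies $\kappa$ by any desired
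factor between $-1$ and $1$. This completes the proof.

Within the family (\ref{eq:family}), a full-strength imitation therefore exists
\emph{if and only if} $J\le3k^2$. For any $j\ge1$ and $|\kappa|=1$, the limit
(\ref{eq:main}) says that $s_D\ge a-\hf$, $s_B\ge a-\hf$ and $s_A\ge a-1$.
Each of these three values is reached by one of the assignments
\[
(s_D,s_B,s_A)=(a-\hf,\ j-\hf,\ j)\quad\text{and}\quad(j-\hf,\ a-\hf,\ a-1).
\]
The chiral limit $s_A\ge a$ is reached by $(j-\hf,\,a-\hf,\,a)$, for which
(\ref{eq:construct}) and a uniform $\rho$ can both be obtained with $h=h'=\hf$.

For $j=1$ this last assignment has the spins of universal extra dimensions.
The imitation needs longitudinal fractions $0$, $\frac13$ and $\hf$ for the
vector boson at the three successive vertices. These can be arranged for any
masses by adding dipole couplings to the vector ones. So although dimension-five
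operators cannot raise the degree of the distributions~\cite{EPS}, they can
lower it, and turn the approximate resemblance found for compressed
spectra~\cite{SW,DKM} into an exact one.

Such imitations need tuned couplings, since (\ref{eq:double}) requires a
quadrupole moment to vanish for each intermediate particle of spin 1 or more.
A dimension-four coupling of a vector $V$ to a heavy fermion $F$ gives
longitudinal and transverse rates in the ratio $m_F^2:2m_V^2$. A vanishing
quadrupole needs $1:2$, which explains why these solutions do not occur
in~\cite{ALSW,BKMP}.

\section{Allowed spin assignments}
\label{sec:table}

Bosons and fermions alternate along the chain, so there are 72 assignments with
spins up to 2. Table~\ref{tab:max} gives the largest strength for each.
Full strength is reached by 37 of them, including SUSY itself. The other 35 are
excluded by a signal (\ref{eq:susy}) with $|\kappa|>\hf$, and 12 of those are
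excluded even if $\kappa=0$.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c||c|c|c|}
\hline
$s_C$ & $s_D$ & \multicolumn{3}{c|}{$(s_B,s_A)$}\\
\hline\hline
 & & $(0,\hf),(0,\thf)$ & $(1,\hf),(1,\thf),(2,\thf)$ & $(2,\hf)$\\
\hline
$\hf$  & $0,1,2$ & 1     & 1     & --\\
$\thf$ & $0$     & --    & $1/3$ & --\\
$\thf$ & $1,2$   & $1/3$ & 1     & 1\\
\hline\hline
 & & $(\hf,0),(\hf,1),(\hf,2)$ & $(\thf,1),(\thf,2)$ & $(\thf,0)$\\
\hline
0 & $\hf,\thf$ & 0     & 0     & --\\
1 & $\hf,\thf$ & 1     & 1     & 1\\
2 & $\hf$      & --    & $1/2$ & --\\
2 & $\thf$     & $1/2$ & 1     & $1/2$\\
\hline
\end{tabular}
\caption{\label{tab:max}
The largest $|\kappa|$ with which each assignment can imitate SUSY, for any
masses. Every smaller strength also occurs. A dash means that there is no
imitation, even with $\kappa=0$.}
\end{center}
\end{table}

The numerical entries are upper limits, by $|\kappa|\le1$, (\ref{eq:LY}),
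(\ref{eq:half}) and the vanishing of $\kappa$ for $j=0$. Those in the first two
columns are attained by section~\ref{sec:imit}, or for $j=0$ by taking $\rho$
uniform.

For the last column take $p_m\propto j+m$ and a single value of $\nu$, as follows.
\begin{itemize}
\item For $(s_B,s_A)=(\thf,0)$, take $\nu=1$, equal weights for
$\lambda=\hf$ and $\thf$, and $\rho_{\pm1/2}=\hf$.
\item For $(s_B,s_A)=(2,\hf)$, take $\nu=\thf$, weights $\frac23$ and $\frac13$
for $\lambda=1$ and $2$, and $\rho_0=\frac25$, $\rho_{\pm1}=\frac3{10}$.
\end{itemize}
The two values of $\lambda$ have different $h$, so they do not interfere and
$W=\overline W$. In both cases $\av{t_2(\lambda)}=0$, while $\av{t_K(\mu)}=0$
for every other $K>0$. Equation (\ref{eq:double}) then gives (\ref{eq:susy})
with $\kappa=\nu/j$, as listed.

Five of the six dashes follow from the fact that, for spin $s\ge1$, $t_2(m)$ is
negative whenever $3m^2<s(s+1)$. If the distributions at production and decay
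are both confined to that range, the quadrupole term cannot vanish.
Applied to $C$ in (\ref{eq:slice}) at $v=0$, this excludes $j=\thf$ with
$s_D=s_B=0$. It also excludes $j=2$, $s_D=\hf$ with either $s_B=\hf$ or $s_A=0$.
Applied to $B$ in the term $L=0$, $K=2$ of (\ref{eq:double}), it shows that
every imitation obeys
\begin{equation}
s_B(s_B+1)\le3\left[\max(j,s_A)+\hf\right]^2 .
\label{eq:sB}
\end{equation}
This excludes $(s_C,s_B,s_A)=(\hf,2,\hf)$ and $(0,\thf,0)$.

The sixth dash is $(s_D,s_C,s_B,s_A)=(0,\thf,2,\hf)$. Here $\av{t_2(m)}$ and
$\av{t_2(\mu)}$ are non-zero. The terms $(L,K)=(2,0),(0,2),(2,2)$ of
(\ref{eq:double}) then require
\[
\av{\nu^2-\tfrac54}=\av{\lambda^2-2}=\av{(\nu^2-\tfrac54)(\lambda^2-2)}=0 .
\]
It follows that $(\frac94-\nu^2)(2-\lambda^2)$ has zero average. This quantity
vanishes for $|\nu|=\thf$, and is positive for $|\nu|=\hf$ since then
$|\lambda|\le1$. So only $|\nu|=\thf$ can occur, which contradicts
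$\av{\nu^2}=\frac54$. This establishes the table.

Now let the spins be unrestricted again, and suppose that the signal
(\ref{eq:susy}) is seen. Then:
\begin{itemize}
\item[(a)] If $D$ or $B$ is a scalar and $|\kappa|>\frac13$, then $s_C=\hf$.
\item[(b)] If $s_A\le\hf$, the lepton couplings are chiral and
$|\kappa|>\frac13$, then $s_C=s_A=\hf$ and $s_B\le1$. Moreover $B$ is a scalar
unless it is a vector with couplings of dimension above four.
\item[(c)] If $s_A\le\hf$, the couplings are arbitrary and
$|\kappa|>\sqrt{27/35}\approx0.88$, then the possible values of
$(s_C,s_B,s_A)$ are exactly
\[
(\hf,0,\hf),\ (\hf,1,\hf),\ (1,\hf,0),\ (1,\thf,0),\ (\thf,1,\hf),\ (\thf,2,\hf).
\]
\end{itemize}

Statement (a) is (\ref{eq:LY}). In (b), $s_A=0$ would give $k=0$ and so
$\kappa=0$. Hence $s_A=k=\hf$, and (\ref{eq:LY}) gives $j=\hf$. The claims about
$B$ follow from (\ref{eq:sB}) and the last paragraph of section~\ref{sec:imit}.
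The threshold $\frac13$ cannot be lowered in (a) or (b), because the
constructions of that section reach it with $j=\thf$.

In (c), (\ref{eq:main}) leaves $j=1$ if $s_A=0$, and $j=\hf$ or $\thf$ if
$s_A=\hf$. For these three values (\ref{eq:sB}) gives $s_B\le\thf$, $1$ and $3$
respectively. For $j=\thf$, the value $s_B=0$ is excluded by (\ref{eq:LY}).
For $j=\thf$ and $s_B=3$ one has $|\mu|\le1$ and $|\lambda|\le2$, so the term
$L=0$, $K=2$ vanishes only if $|\lambda|=2$ always. But for spin 3,
$t_4\propto(3,-7,1,6,1,-7,3)$, so the term $L=0$, $K=4$ is then non-zero.
The six remaining cases all reach full strength in table~\ref{tab:max}.

\section{Production asymmetry}
\label{sec:prod}

Regard $W$ as a function of the quark direction $\bn$ in the $C$ rest frame,
with the near and far lepton momenta held fixed. After the average over the sign
of $\phi$, it depends only on the components of $\bn$ in the lepton plane.

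Replacing the quark by an antiquark replaces $p_m$ by $p_{-m}$, which is the
same as reversing $\bn$. Reversing the lepton charges replaces the decay of $C$
by its mirror image. Take the mirror to be the lepton plane. The lepton momenta
are then unchanged, while the in-plane components of the spin of $C$, an axial
vector, change sign. Complex conjugation of $H$ only reverses $\phi$, and so has
no effect. This symmetry is familiar from the decays of Majorana
neutralinos~\cite{MPF,Choi}, and the argument holds for any spin.

Let $\eta=\pm1$ for a quark or antiquark, and let $\epsilon=\pm1$ be the charge
of the near lepton. The density is thus $W(\eta\epsilon\bn)$, and the two values
of $\epsilon$ are equally likely. Write $\Delta=\av\eta$ for the production
asymmetry. After summing over $\eta$, the signed direction $\epsilon\bn$ has
density
\begin{equation}
W_\Delta(\bn)=\tfrac{1+\Delta}{2}\,W(\bn)+\tfrac{1-\Delta}{2}\,W(-\bn),
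\label{eq:WD}
\end{equation}
\emph{independently of $\epsilon$}.

For SUSY, $W_\Delta=1+\alpha\cos\theta$ with $\alpha=\kappa\Delta$. Another chain
with $\Delta\ne0$ gives this function exactly when it imitates SUSY with
strength $\alpha/\Delta$. Furthermore $W_\Delta$ is itself of the form
(\ref{eq:W}), with the same spins. If nothing is known about production, all the
limits above therefore still hold with $\alpha$ in place of $\kappa$.

At the point studied in \cite{Barr}, $|\alpha|\approx\frac13$. This excludes the
35 assignments of section~\ref{sec:table} unless their own production asymmetry
is about $\frac23$ or more. For the value $\Delta\approx0.4$ found
in~\cite{SW}, the chiral SUSY signal has $|\alpha|>\frac13$, and conclusions (a)
and (b) need no information on production at all.

\section{Experimental observables}
\label{sec:obs}

An experiment records $m_{ll}$, $m_{ql^+}$ and $m_{ql^-}$, but not $\epsilon$.
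The near lepton can be identified kinematically in part of the phase space, but
not in general~\cite{ALSW,BKMP}. Nevertheless $W_\Delta$ can be recovered
everywhere.

Put $y=m_B^2/m_C^2$ and $z=m_A^2/m_B^2$. In units of $m_C/2$, the near and far
lepton energies in the $C$ rest frame, and their difference, are
\begin{equation}
e_n=1-y,\qquad e_f=(1-z)\,[y+(1-y)v],\qquad \delta=e_n-e_f .
\end{equation}
These are known in each event. The difference $\delta$ is linear in $v$ and
vanishes for at most one value. Define the observables
\begin{equation}
u_\pm=\frac{2m^2_{ql^\pm}}{m_D^2-m_C^2},\qquad
\xi=e_n+e_f-u_+-u_-,\qquad \zeta=u_--u_+ .
\end{equation}
A lepton with energy $e$ and direction $\hat{\mathbf l}$ has
$u=e\,(1-\bn\cdot\hat{\mathbf l})$. In terms of
\begin{equation}
\ba_\pm=e_n\hat{\mathbf l}_n\pm e_f\hat{\mathbf l}_f,\qquad
U=\epsilon\,\bn\cdot\ba_+,\qquad T=\epsilon\,\bn\cdot\ba_- ,
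\end{equation}
the observables are therefore
\begin{equation}
\xi=\epsilon U,\qquad \zeta=T-\epsilon\delta .
\label{eq:glide}
\end{equation}

For $0<v<1$ the leptons are not collinear, and $(U,T)$ fixes the in-plane
components of $\epsilon\bn$. Knowing the joint density $F$ of $(U,T,v)$ is thus
equivalent to knowing $W_\Delta$. By section~\ref{sec:prod}, $F$ is the same for
both signs of $\epsilon$. Suppressing the argument $v$, the observed density is
\begin{equation}
G(\xi,\zeta)=\hf\left[F(\xi,\zeta+\delta)+F(-\xi,\zeta-\delta)\right].
\label{eq:fold}
\end{equation}
The two terms differ by a reflection combined with a shift of $2\delta$.
Repeating this operation eventually leaves the physical region, which makes
(\ref{eq:fold}) invertible. For $\delta\ne0$,
\begin{equation}
F(U,T)=2\sum_{i\ge0}(-1)^i\,G\big((-1)^iU,\ T-(2i+1)\delta\big).
\label{eq:unfold}
\end{equation}
To check this, write $F_i=F((-1)^iU,\,T-2i\delta)$. By (\ref{eq:fold}) the
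right-hand side is $\sum_i(-1)^i(F_i+F_{i+1})$. The sum is finite, because $F=0$
for $|T|>e_n+e_f$, and it telescopes to $F_0$.

Equation (\ref{eq:unfold}) contains no spin or coupling. By continuity it also
fixes $W_\Delta$ at the omitted values of $v$. \emph{Two chains with the same
masses therefore have the same observable distribution if and only if they have
the same $W_\Delta$.} The near/far ambiguity creates no new degeneracies, and
the results of sections \ref{sec:limit}--\ref{sec:prod} apply to the measured
invariant masses.

Moments can be obtained without binning. The signed cosine is
$c\equiv\epsilon\cos\theta=(U+T)/(2e_n)$. Define event weights $w_i$ by
\begin{equation}
\sum_{i\ge0}w_i\,\frac{(2e_n\tau)^i}{i!}
=\frac{2\,e^{\tau\zeta}\sinh[\tau(\delta-\xi)]}{\sinh(2\tau\delta)} .
\end{equation}
By (\ref{eq:glide}), the average of the right-hand side over $\epsilon$ is
\[
e^{\tau T}\,
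\frac{e^{-\tau\delta}\sinh[\tau(\delta-U)]+e^{\tau\delta}\sinh[\tau(\delta+U)]}
{\sinh(2\tau\delta)}=e^{\tau(T+U)} .
\]
Hence $\av{w_i}=\av{c^i}$ at each $v$ with $\delta\neq0$, for all spins and
couplings. In particular
\begin{equation}
w_1=\frac{\zeta(\delta-\xi)}{2e_n\delta},\qquad
w_2=\frac{(\delta-\xi)\,[3\zeta^2+(\delta-\xi)^2-4\delta^2]}{12\,e_n^2\,\delta},
\end{equation}
and the moments in (\ref{eq:robust}) are given by $\kappa\Delta=3\av{w_1}$ and
$\beta=\hf(3\av{w_2}-1)$. For example, if $D$ or $B$ is a scalar, every
$s_C\ge\thf$ obeys
\begin{equation}
9\av{w_1}^2\le\tfrac15\,\Delta^2\left(1+2\,|3\av{w_2}-1|\right)
\end{equation}
on the whole sample. The chiral SUSY chain exceeds this limit by a factor of
five. If $\delta$ vanishes somewhere in the spectrum, one should give each event
an extra weight $\delta^2$. This only changes the mixture of distributions $r$,
so the inequality remains valid.

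The statistical cost of the unfolding can also be calculated. Averaged over
$\epsilon$, $w_1^2$ is even in $(U,T)$. For the SUSY signal its mean is therefore
the isotropic average of $(\delta-T)^2(\delta-U)^2/(2e_n\delta)^2$, so that
\[
(2e_n\delta)^2\av{w_1^2}=\delta^4
+\tfrac13\delta^2\left(\ba_+^2+\ba_-^2+4\,\ba_+\!\cdot\ba_-\right)
+\tfrac1{15}\left[\ba_+^2\ba_-^2+2(\ba_+\!\cdot\ba_-)^2\right].
\]
Let $\delta_0$ and $\delta_1$ be the values of $\delta$ at $v=0$ and $v=1$. Then
$\ba_+\!\cdot\ba_-=\delta(2e_n-\delta)$,
$\ba_-^2=\delta^2+4(\delta_0-\delta)$ and
$\ba_+^2=(2e_n-\delta)^2-4(\delta_0-\delta)$. At fixed $v$ this gives
\begin{equation}
\av{w_1^2}=\frac{2}{15e_n^2}\left[4e_n^2+e_n\delta+\delta^2
+2y\,\frac{(\delta_0-\delta)(\delta-\delta_1)}{\delta^2}\right].
\end{equation}
The masses in \cite{Barr} are $(m_C,m_B,m_A)=(213,153,116)$~GeV, for which
$e_n=0.484$, $\delta_0=0.265$ and $\delta_1=0.059$. Integrating over $v$ gives
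$\av{w_1^2}=0.81$, compared with $\av{c^2}=\frac13$ if the near lepton were
known. At that point the model-independent measurement of $\alpha$ needs about
2.5 times as many events as perfect lepton identification would. Its statistical
error with $N$ signal events is $2.7/\sqrt N$.

\section{Conclusions}

The near-lepton distribution in the chain (\ref{eq:chain}) can be recovered
exactly from the observed invariant masses, with no spin hypothesis.
A SUSY-like result limits the spin of $C$ from above through (\ref{eq:main}),
and at full strength this limit is sharp for every spin.
If the invisible particle has spin at most $\hf$ and the lepton couplings are
chiral, any strength above one third establishes $s_C=s_A=\hf$ against
alternatives of arbitrarily high spin. Some such assumption is unavoidable,
because infinitely many assignments can reproduce the SUSY distribution exactly.

The analysis is at parton level. It assumes that the correct jet is found, and
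that backgrounds, acceptance and resolution have been corrected for; no detector
simulation has been made. The limits which use $s_A$ rest on the distribution at
an end of the dilepton spectrum, which with finite data requires an
extrapolation. The imitations use tuned effective couplings, and no ultraviolet
completion is claimed for them. Beyond spin 2, I have not found the largest
strength for every assignment. Within the family (\ref{eq:family}), when it is
not 1, it lies between $k/j$ and $k\sqrt{3/J}$.

\end{document}
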